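# Three Critical Singularities of Spin Models on a Growing Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the ordering transitions of ferromagnets on the annealed growing network, where the spin born at time $j$ has coupling $1/j$ to every older spin. For all bounded spins with an easy axis, we prove that the transition is continuous and takes one of three forms. These are the Berezinskii–Kosterlitz–Thouless (BKT) singularity known from the Ising model, an essential singularity with half the constant in the exponent, and a power law with a nonuniversal exponent. All three occur. The $q$-state Potts model has the BKT singularity only for $q\le3$. For $q\ge4$ its transition has finite order, contrary to the published solution. For the Ising model we also find the non-Gaussian limit law of the total spin in a critical window of width $(\ln t)^{-3}$, where $t$ is the network size.

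---

On a complete graph, the Ising ferromagnet orders through a second-order transition, and the Potts ferromagnet with $q\ge3$ through a first-order one. Growing networks behave differently. Their giant component is born with an essential singularity of BKT form [1–3]. Bauer, Coulomb and Dorogovtsev [4] found the same singularity for the Ising model on an annealed growing network. Its Hamiltonian had been solved earlier, as a spin chain, by Costin, Costin and Grünfeld [5]. Reference [4] suggested that a broad class of cooperative models shares this behavior. Khajeh, Dorogovtsev and Mendes [6] then reported it for the Potts model, with $T_c=4/q$ for every $q$.

In this Letter we determine how far the universality extends. We solve the model rigorously for general spins and find two further classes of transition. The Potts model with $q\ge4$ belongs to one of them, so both the critical temperature and the singularity given in Ref. [6] fail there. The mechanism is the distinction between pulled and pushed reaction–diffusion fronts [7]. We also go beyond the thermodynamic limit and describe the Ising transition on a finite network.

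*The model.*—Vertices $0,1,\dots,t$ arrive in turn, and vertex $j$ is coupled with strength $1/j$ to each predecessor. The spins $\mathbf s_i\in\mathbb R^d$ have an a priori law $\rho$ with bounded support and zero mean, which is not a point mass. With $\beta=1/T$ and $\mathbf h=\beta\mathbf H$,

$$Z_t(\mathbf h)=\int\prod_i\rho(d\mathbf s_i)\exp\Big(\beta\sum_{0\le i<j\le t}\frac{\mathbf s_i\cdot\mathbf s_j}{j}+\mathbf h\cdot\sum_i\mathbf s_i\Big).\tag{1}$$

Let $\Lambda(\mathbf u)=\ln\int e^{\mathbf u\cdot\mathbf s}\rho(d\mathbf s)$. We assume that there is an *easy axis*, that is, a unit vector $\mathbf e$ such that

$$\Lambda(\mathbf u)\le\Lambda(|\mathbf u|\,\mathbf e)\quad\text{for all }\mathbf u.\tag{2}$$

This is immediate for symmetric scalar spins and for $O(d)$ spins.

It also holds for Potts spins, the $q$ equally likely vectors with components $\delta_{ab}-1/q$. Here we must maximize $\sum_ae^{u_a}$ on a sphere in the hyperplane $\sum_au_a=0$. Let $\mathbf u^*=(u_1^*,u_2^*,\dots,u_2^*)$, with $u_1^*>0$, lie on this sphere. No point of the sphere has a component larger than $u_1^*$. The quadratic that equals $e^x$ at $u_1^*$ and is tangent to it at $u_2^*$ lies above $e^x$ for $x\le u_1^*$. Its sum over the components is constant on the sphere, so $\mathbf u^*$ is a maximizer.

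Define

$$\psi(u)=\Lambda(u\mathbf e),\quad f=\psi',\quad\sigma^2=f'(0),\quad\kappa=\beta\sigma^2,\quad\beta_*=\frac1{4\sigma^2}.$$

The function $f$ is analytic, bounded and strictly increasing, with $f(0)=0$. For $\mathbf h=h\mathbf e$, $h>0$, put $p(\beta,h)=\lim t^{-1}\ln Z_t$ and $M(\beta,h)=\lim t^{-1}\sum_i\langle\mathbf s_i\cdot\mathbf e\rangle$. We write $p(\beta)$ and $M(\beta)$ for their limits as $h\downarrow0$. The sign $\cong$ means that a ratio tends to 1.

**Theorem 1.** *The spontaneous magnetization $M(\beta)$ is continuous. There is a point $\beta_c\in(0,\beta_*]$ such that $M(\beta)>0$ exactly when $\beta>\beta_c$. As $\beta\downarrow\beta_c$, one of the following holds with a constant $0<A<\infty$:*

$$\begin{aligned}
\text{I.}&\quad\beta_c=\beta_*,&&M\cong A\,e^{-\pi/(2\omega)},\\
\text{II.}&\quad\beta_c=\beta_*,&&M\cong A\,\omega\,e^{-\pi/(4\omega)},\\
\text{III.}&\quad\beta_c<\beta_*,&&M\cong A\,(\beta-\beta_c)^{\theta},\qquad\theta=\frac{1+\nu}{2\nu}.
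\end{aligned}\tag{3}$$

*Here $\omega=\sqrt{\kappa-1/4}$ and $\nu=\sqrt{1-\beta_c/\beta_*}$. Moreover:*

*(a) Class I contains every model with $f(u)\le\sigma^2u$ for $u>0$, including the Ising, spin-$S$ and $O(d)$ models.*

*(b) The Potts model is in class I for $q=2,3$ and in class III for $q\ge4$. For $q\ge4$, $\theta$ decreases strictly with $q$ and tends to 1.*

*(c) The Blume–Capel model realizes all three classes and every exponent $\theta>1$.*

*Mean-field treatment.*—Put $x=i/t=e^{-z}$. Let $u$ be the effective field along $\mathbf e$ and $m=f(u)$ the local magnetization. As in Ref. [4], the self-consistency condition

$$u=h+\beta\Big[\frac1x\int_0^xm\,dy+\int_x^1m\,\frac{dy}y\Big]\tag{4}$$

gives $u''-u'+\beta f(u)=0$ in the variable $z$, with $u'=u-h$ at $z=0$. Setting $u'=W(u)$, we obtain

$$W(1-W')=\beta f(u),\qquad u>0.\tag{5}$$

We first establish the properties of this equation, and then prove that it gives the exact thermodynamics.

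Start from $W(\bar u)=\beta f(\infty)$ and integrate toward smaller $u$. The solution cannot reach the curve $W=\beta f$, since on that curve $W'=0<\beta f'$. These solutions decrease as $\bar u\to\infty$ and converge to a solution $W=W_\beta$ with

$$\beta f<W<\beta f(\infty),\qquad0<W'<1.$$

Following the comparison method for fronts [8], call a positive $C^1$ function $v$ on $(0,\infty)$ a *barrier* if $r\equiv v(1-v')-\beta f\ge0$. The difference $D=v-W$ obeys

$$D'=\frac{\beta f}{vW}\,D-\frac rv.\tag{6}$$

If $D$ were negative at some point, it would tend to $-\infty$, which is impossible because $D>-W$. Hence $W\le v$. The same argument shows that $W$ is the only bounded positive solution of Eq. (5).

For $\beta'>\beta$, the function $v=W_{\beta'}$ is a barrier with $r=(\beta'-\beta)f$. Solving Eq. (6) gives

$$W_{\beta'}(u)-W_\beta(u)=(\beta'-\beta)\int_u^\infty\frac{f}{W_{\beta'}}\exp\Big(-\int_u^{u_1}\frac{\beta f}{W_\beta W_{\beta'}}\Big)du_1 .$$

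By dominated convergence, $W_\beta(u)$ is $C^1$ in $\beta$, with $\partial_\beta W>0$.

Since $u-W(u)$ increases strictly from a nonpositive value to infinity, each $h>0$ determines a unique $u_0>0$ by the first of the relations

$$h=u_0-W(u_0),\qquad p(\beta,h)=\psi(u_0),\qquad\beta M(\beta,h)=W(u_0).\tag{7}$$

We now prove the other two.

*Exactness of the free energy.*—Put $P(h)=\psi(u_0)$. Equation (5) gives $\beta P'=W(u_0)$. Thus $P'$ is positive, increasing and bounded, and $P=\psi(h+\beta P')$.

For the upper bound, fix $\delta>0$ and let $\Pi(\mathbf h)=P(\sqrt{|\mathbf h|^2+\delta^2})$. Its gradient is bounded and uniformly continuous. By Eq. (2), $\Lambda(\mathbf h+\beta\nabla\Pi)\le\Pi$ and $\ln Z_0=\Lambda\le\Pi$. Removing the youngest spin gives the recursion [4,5]

$$Z_t(\mathbf h)=\int\rho(d\mathbf s)\,e^{\mathbf h\cdot\mathbf s}Z_{t-1}(\mathbf h+\beta\mathbf s/t).\tag{8}$$

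Suppose that $\ln Z_{t-1}\le t\Pi+C_{t-1}$ for all $\mathbf h$. Uniformly in $\mathbf h$ and $\mathbf s$,

$$t\Pi(\mathbf h+\beta\mathbf s/t)=t\Pi(\mathbf h)+\beta\mathbf s\cdot\nabla\Pi(\mathbf h)+o(1).$$

So Eq. (8) gives $\ln Z_t\le(t+1)\Pi+C_t$ with $C_t=C_{t-1}+o(1)$. Letting $t\to\infty$ and then $\delta\to0$, we get $\limsup t^{-1}\ln Z_t\le P(h)$.

For the lower bound, solve $u'=W(u)$ with $u(0)=u_0$. Take independent trial spins, tilting the $i$th by the field $u(z)\mathbf e$ at $e^{-z}=(i+1)/(t+1)$. Its mean is $f(u)\mathbf e$, because $u\mathbf e$ maximizes $\Lambda$ on a sphere. Both $u'$ and $\beta x^{-1}\int_0^xm\,dy$ are bounded solutions of $dV/dz=V-\beta m$, so they coincide. The Gibbs variational inequality therefore gives

$$\liminf t^{-1}\ln Z_t\ge\int_0^\infty e^{-z}\big[\,mu'-(u-h)m+\psi(u)\big]dz.$$

The integrand equals

$$-\frac d{dz}\Big\{e^{-z}\big[\psi(u)-(u-h-u')u'/\beta\big]\Big\},$$

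so the integral is $\psi(u_0)$. Hence $p=P$. Convexity in $h$ gives $M=P'$, which proves Eq. (7).

Letting $h\downarrow0$, we find

$$p(\beta)=\psi\big(\beta M(\beta)\big).\tag{9}$$

The left side is convex in $\beta$, and $\psi$ is strictly increasing on $[0,\infty)$. So $M(\beta)$ is continuous.

By Eq. (7), $M(\beta)>0$ exactly when $W(0^+)>0$. In that case $\beta M$ is the root of $W(u)=u$. Monotonicity of $W$ in $\beta$ now defines $\beta_c$. It is positive because $v=u/2$ is a barrier for small $\beta$.

*Analysis of the equation of state.*—Suppose that $W(0^+)=0$. For $u\le1$, the ratio $R=W/u$ lies between a positive constant and 1. In the variable $\ell=-\ln u$,

$$R\,\frac{dR}{d\ell}=R^2-R+\kappa+O(e^{-\ell}).\tag{10}$$

For $\kappa>1/4$ this would make $R$ unbounded, so $\beta_c\le\beta_*$. For $\kappa\le1/4$, $R$ converges to one of the roots

$$\lambda_\pm=\tfrac12\big(1\pm\sqrt{1-4\kappa}\big).$$

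If $\beta<\beta_c$, the limit is $\lambda_-$, because $W_\beta\le W_{\beta_c}$ and $\lambda_+$ decreases strictly with $\beta$.

**The case $\beta_c<\beta_*$.** We claim that $R\to\lambda_+$ at $\beta_c$. Otherwise $W_\beta(\delta)<\delta/2$ for a small fixed $\delta$ and all $\beta$ near $\beta_c$. The right side of Eq. (10) is negative at $R=1/2$ for $u\le\delta$. So $R<1/2$ would persist down to $u=0$, and some $\beta>\beta_c$ would have $M=0$.

The difference $R-\lambda_+$ obeys a linear equation with an eventually positive coefficient, bounded away from zero, and a source $O(e^{-\ell})$. Being bounded, it is $O(e^{-\ell})$. Writing $W_c=W_{\beta_c}$, we have

$$W_c(u)=\lambda_+u+O(u^2).\tag{11}$$

Let $\varepsilon=\beta-\beta_c>0$ and $D=W_\beta-W_c$. Evaluate $\lambda_\pm$ at $\beta_c$, so that $\lambda_+-\lambda_-=\nu$ and $\lambda_+\lambda_-=\beta_c\sigma^2$. Uniformly for $u\le1$ and small $\varepsilon$, Eqs. (6) and (11) give

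$$D'=\frac{\lambda_-D}{\lambda_+u+D}+O(D)+O(\varepsilon).\tag{12}$$

They also give $D'\le[\alpha/u+O(1)]D$, where $\alpha=\lambda_-/\lambda_+<1$. Since $D(1)\ge c\varepsilon$, it follows that $D\ge c'\varepsilon u^\alpha$ for $u\le1$.

Without its error terms, Eq. (12) conserves

$$Q=\lambda_+\ln D-\lambda_-\ln(\nu u+D).$$

With them, $dQ/du=O(1+\varepsilon/D)=O(u^{-\alpha})$, which is integrable at zero.

We compare $Q$ at two points as $\varepsilon\to0$. At $u_0=\beta M\to0$ we have $D=\lambda_-u_0+O(u_0^2)$, so $Q(u_0)-\nu\ln u_0$ converges. At a fixed point $u=\delta$ we have $D\cong\varepsilon\,\partial_\beta W$, so $Q(\delta)-\lambda_+\ln\varepsilon$ converges. Therefore $\nu\ln u_0-\lambda_+\ln\varepsilon$ is bounded, and its upper and lower limits differ by $O(\delta^{1-\alpha})$. Since $\delta$ is arbitrary, it converges. This is law III, with $\theta=\lambda_+/\nu$.

**The case $\beta_c=\beta_*$.** Follow the solution toward small $u$ by setting $\dot u=-W(u)$, $u(0)=1$, where the dot is $d/d\tau$. Then

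$$\ddot u+\dot u+\beta f(u)=0.$$

We use this equation to define $u$ for all $\tau\ge0$. Its initial data are $C^1$ in $\beta$.

At $\beta_*$ the trajectory tends to the origin, where both eigenvalues equal $-1/2$. In a suitable norm, a small ball around the origin is contracted at rate $2/5$ for all nearby $\beta$. All the nearby trajectories enter this ball by a common time. This and the variational equation show that $u$ and $\partial_\beta u$ are $O(e^{-3\tau/8})$, uniformly in $\beta$.

The function $y=e^{\tau/2}u$ satisfies $\ddot y+\omega^2y=g$, where $g=\beta e^{\tau/2}[\sigma^2u-f(u)]$. Both $g$ and $\partial_\beta g$ are $O(e^{-\tau/4})$. Variation of constants gives

$$y=a\,\frac{\sin\omega\tau}\omega+b\cos\omega\tau+O(e^{-\tau/4}),\tag{13}$$

with the same error for $\dot y$. Here

$$a=\dot y(0)+\int_0^\infty g\cos\omega\tau\,d\tau,\qquad b=y(0)-\int_0^\infty g\,\frac{\sin\omega\tau}\omega\,d\tau.$$

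These coefficients are $C^1$ in $\omega^2\ge0$. Write $a=a_0+a_1\omega^2+o(\omega^2)$ and $b=b_0+O(\omega^2)$.

At $\omega=0$, $y$ is positive and $\dot y/y=1/2-R\to0$, so $y$ cannot decay exponentially. Hence either $a_0>0$, or $a_0=0$ and $b_0>0$.

For $\omega>0$ we have $\beta M=e^{-\tau_0/2}y(\tau_0)$, where $\tau_0$ is the first zero of

$$e^{\tau/2}(\dot u+u)=\Big(a+\frac b2\Big)\cos\omega\tau+\Big(\frac a2-b\omega^2\Big)\frac{\sin\omega\tau}\omega+O(e^{-\tau/4}).\tag{14}$$

Since $M\to0$, $\tau_0\to\infty$ as $\omega\to0$.

If $a_0>0$, Eq. (14) gives $\tau_0=\pi/\omega-2-b_0/a_0+o(1)$. Then Eq. (13) gives $y(\tau_0)\to2a_0$, and

$$\beta M\cong2a_0\,e^{1+b_0/(2a_0)}\,e^{-\pi/(2\omega)}.\tag{15}$$

If $a_0=0$, Eq. (14) first gives $\tau_0\cong\pi/(2\omega)$, so the error terms at $\tau_0$ are $o(\omega)$. It then gives $\tau_0=\pi/(2\omega)+a_1/b_0-2+o(1)$. Now $y(\tau_0)\cong2b_0\omega$, and

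$$\beta M\cong2b_0\,e^{1-a_1/(2b_0)}\,\omega\,e^{-\pi/(4\omega)}.\tag{16}$$

These are laws I and II, which completes the proof of Eq. (3).

*The Potts model and other examples.*—In class II, Eq. (13) gives $R=1/2+O(u^{1/2})$ at $\beta_c$. Thus, in both classes II and III, $W_c=\lambda_+u+O(u^{3/2})$.

For $\beta\le\beta_*$, call a barrier *strict* if $r\not\equiv0$ and $v=\lambda_+u+O(u^{3/2})$. We use the following criterion:

*If a strict barrier exists at $\beta$, then either $\beta<\beta_c$, or $\beta=\beta_c$ and the model is in class I.*

Indeed, $W\le v$ gives $\beta\le\beta_c$. Suppose that $\beta=\beta_c$ in class II or III. Then $D=v-W$ is $O(u^{3/2})$ and is positive somewhere. Equation (6) gives $D'\le[\alpha/u+O(u^{-1/2})]D$, with $\alpha=\lambda_-/\lambda_+\le1$. So $D\ge cu^\alpha$ near zero, a contradiction.

(a) If $f\le\sigma^2u$, then $v=u/2$ is a strict barrier at $\beta_*$. For spin-$S$ and $O(d)$ spins, the product formulas for $\sinh$ and for Bessel functions give $e^{\psi}=\prod_k(1+u^2/y_k^2)$ with real $y_k$. Hence $f=\sum_k2u/(y_k^2+u^2)\le\sigma^2u$.

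(b) For Potts spins, rescale $u$, $W$ and $f$ by the length of a spin. Equation (5) is unchanged, and

$$f=\frac E{q+E},\qquad E=e^u-1,\qquad\beta_*=\frac q4.$$

The case $q=2$ is covered by (a). For $q\ge3$, take

$$v=\frac{q-1}{q+1}\,\frac E{1+cE},\qquad c=\frac{q+1}{2q},\qquad\beta=\frac{2q(q-1)}{(q+1)^2}.$$

At this $\beta$, $\lambda_+=(q-1)/(q+1)$. Using $dE/du=1+E$, we find

$$v(1-v')-\beta f=\frac{(q-1)^4}{4q^2(q+1)^2}\,\frac{E^3}{(1+cE)^3(1+E/q)}>0.\tag{17}$$

So $v$ is a strict barrier. For $q=3$ the chosen $\beta$ equals $\beta_*$, and the model is in class I. For $q\ge4$ we obtain a lower bound on $\beta_c$.

For an upper bound we use the integral test of Benguria and Depassier [9]. At $\beta_c$ we have $0<W<u$. Multiply Eq. (5) by $\Gamma=E^{-k}$, $0<k<2$, and integrate by parts. The boundary terms vanish, and

$$\beta_c\int_0^\infty\Gamma f\,du=\int_0^\infty\Big(\Gamma W-\frac{|\Gamma'|W^2}2\Big)du\le\int_0^\infty\frac{\Gamma^2}{2|\Gamma'|}\,du.$$

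In the variable $E$ this reads $\beta_cI(q)\le I(1)/(2k)$, where

$$I(q)=\int_0^\infty\frac{E^{1-k}\,dE}{(1+E)(q+E)}=\frac\pi{\sin\pi(1-k)}\,\frac{q^{1-k}-1}{q-1}.$$

Therefore, for $q\ge4$ and $0<k<2$,

$$\frac{2q(q-1)}{(q+1)^2}<\beta_c\le\frac{(1-k)(q-1)}{2k\,(q^{1-k}-1)}.\tag{18}$$

For $q=4$ and $k=7/4$, the right side is $9/[14(1-2^{-3/2})]<0.9945$, whereas $\beta_*=1$. So the four-state model is in class III, with

$$0.96<\beta_c<0.9945,\qquad3<\theta<7.3.$$

The function $f/\sigma^2=E/(1+E/q)$ increases strictly with $q$. By comparison, $\beta_c/\beta_*$ is nonincreasing, so every $q\ge4$ is in class III. The decrease is strict, because $W_c$ for one $q\ge4$ is a strict barrier for any smaller $q$ at the same $\kappa$. Finally, $k\to1$ in Eq. (18) gives $\beta_c/\beta_*\le2/\ln q$, so $\theta\to1$ as $q\to\infty$.

(c) Blume–Capel spins take the values $0,\pm1$ with weights $1-\gamma,\gamma/2,\gamma/2$. We hold $\gamma$ fixed as $\beta$ varies. Here $\sigma^2=\gamma$ and

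$$\frac f{\sigma^2}=\frac{\sinh u}{1+\gamma(\cosh u-1)}.$$

Lowering $\gamma$ to $\gamma'$ multiplies this function by a factor between 1 and $\gamma/\gamma'$. By comparison, $\kappa_c=\gamma\beta_c$ is continuous and nondecreasing in $\gamma$, and $W$ is continuous in $\gamma$.

The fully aligned configuration gives $p\ge\beta-\ln(2/\gamma)$, so $\kappa_c\to0$ as $\gamma\to0$. At the Ising point $\gamma=1$, $\kappa_c=1/4$. Let $\gamma_c>0$ be the smallest $\gamma$ with $\kappa_c=1/4$. For $\gamma<\gamma_c$ the model is in class III, and $\theta$ sweeps out $(1,\infty)$.

At $\kappa=1/4$, Eq. (13) holds uniformly for $\gamma$ near $\gamma_c$, with continuous coefficients. If $a_0>0$ at $\gamma_c$, then $y$ stays positive for all $\tau$ at slightly smaller $\gamma$. This forces $W(0^+)=0$ there, contradicting the minimality of $\gamma_c$. So $\gamma_c$ is in class II. Its $W_c$ is a strict barrier for every $\gamma>\gamma_c$, and those models are in class I. Theorem 1 is proved.

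*Order of the transition and susceptibility.*—By Eq. (9), $p(\beta)=0$ for $\beta\le\beta_c$, and $p\cong\sigma^2\beta^2M^2/2$ just beyond. In classes I and II, $p$ vanishes faster than any power. In class III it vanishes as $(\beta-\beta_c)^{1+1/\nu}$, so the transition has finite order.

Equations (5) and (7) give the susceptibility

$$\chi=\frac{\partial M}{\partial H}=\frac{W(u_0)}{\beta f(u_0)}-1.$$

As $H\downarrow0$, $W(u_0)/u_0$ tends to $\lambda_-$ for $\beta<\beta_c$, to $\lambda_+$ at $\beta_c$, and to 1 for $\beta>\beta_c$. Hence

$$\chi(\beta_c^-)=\frac{1-\nu}{1+\nu},\qquad\chi(\beta_c)=\frac{1+\nu}{1-\nu},\qquad\chi(\beta_c^+)=\frac{3+\nu^2}{1-\nu^2}.\tag{19}$$

At $\nu=0$ this is the jump from 1 to 3 found in Ref. [4]. In class III the three values are distinct. They also fix the exponent, through the model-independent relation $\theta=1/[1-\chi(\beta_c^-)]$.

*The critical window of a finite network.*—We return to Ising spins in zero field, and put $S_t=\sum_is_i$ and $L=\ln t$. Let $c_i=i(i+1)$, $w_1=2$ and $w_i=1$ for $i\ge2$. Consider the recurrence

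$$J_i=c_i(\phi_i-\phi_{i+1}),\qquad J_i-J_{i-1}=\beta w_i\phi_i,\qquad i\ge1.\tag{20}$$

We show below that at $\beta=1/4$ it has a positive solution $\bar\phi$ with $J_0=0$ and $\sqrt i\,\bar\phi_i=\ln i+\bar b+o(1)$.

Let $G_j$ be independent centered Gaussians with variances $1/(4c_j\bar\phi_j\bar\phi_{j+1})$. With $U(u)=u^2/2-\ln\cosh u$, define

$$\Phi(\xi)=\mathbb E\exp\Big[-\sum_{i\ge1}w_i\,U\Big(\bar\phi_i\big(\xi+\textstyle\sum_{j\ge i}G_j\big)\Big)\Big].\tag{21}$$

**Theorem 2.** *Let $t\to\infty$ with $\beta=1/4+\omega^2$, $\omega>0$, and $L-\pi/\omega\to\zeta\in\mathbb R$. Equivalently,*

$$\beta=\frac14+\frac{\pi^2}{L^2}+\frac{2\pi^2\zeta+o(1)}{L^3}.$$

*Then $S_t/\sqrt t$ converges in law to $8\xi+2G$. Here $G$ is standard normal, and $\xi$ is independent of $G$ with density proportional to*

$$e^{2(\zeta+2+\bar b)\xi^2}\,\Phi(\xi).\tag{22}$$

We begin the proof with the recurrence. The vector $X_i=(\sqrt i\,\phi_i,\,J_i/\sqrt i)$ satisfies

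$$X_{i+1}=\big[(1+1/i)^B+O(i^{-2})\big]X_i,\qquad B=\begin{pmatrix}1/2&-1\\ \beta&-1/2\end{pmatrix}.$$

Since $B^2=-\omega^2$, we have $\|e^{B\ell}\|\le C(1+|\ell|)$ uniformly for small $\omega\ge0$. Thus $i^{-B}X_i$ has relative increments $O(\ln^2i/i^2)$ and converges uniformly in $\beta$. For the solution with $J_0=0$, this gives

$$X_i=\big(Y,\ Y/2-\dot Y\big)\big|_{\ell=\ln i}+O(\ln^3i/i),\qquad Y(\ell)=\hat a\,\frac{\sin\omega\ell}\omega+\hat b\cos\omega\ell,\tag{23}$$

with $\hat a$ and $\hat b$ continuous in $\beta$.

At $\beta=1/4$, take $\phi_1>0$ and put $x_i=1/2-J_i/(i\phi_i)$. Then $x_1=0$, and

$$x_{i+1}=\frac{c_ix_i}{(i+\frac12)(i+\frac12+x_i)}+\frac1{4(i+1)(2i+1)},\qquad\frac{\sqrt{i+1}\,\phi_{i+1}}{\sqrt i\,\phi_i}=\frac{i+\frac12+x_i}{\sqrt{c_i}}.$$

So $\phi_i>0$, and $x_i>0$ for $i\ge2$. The first relation gives $1/x_{i+1}\le[1+O(i^{-2})]/x_i+O(1/i)$, whence $x_i\ge c/\ln i$. The second then shows that $\sqrt i\,\phi_i$ is unbounded, so $\hat a>0$. For all $\beta$ near $1/4$ we normalize $\phi$ by $\hat a=1$. Then $\phi_i\to\bar\phi_i$ and $\hat b\to\bar b$ as $\omega\to0$.

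Let $n=\lfloor\sqrt t\rfloor$, so that $\omega\ln n\to\pi/2$. Let $\eta$ be the solution of Eq. (20) with $X_t=(1,1)$. The same estimate, run backward from $t$, gives

$$\sqrt i\,\eta_i=\cos\omega\ell+\frac{\sin\omega\ell}{2\omega}+o(1),\qquad\ell=\ln(t/i),\quad n\le i\le t.$$

Consequently, uniformly in $t$,

$$\sqrt i\,\phi_i\asymp1+\ln i\quad(i\le n),\qquad\sqrt i\,\eta_i\asymp1+\ln(t/i)\quad(n\le i\le t),$$

and $\phi_n/\eta_n\to2$.

Next we apply the Hubbard–Stratonovich transformation, as is done for Curie–Weiss limit laws [10]. Take a centered Gaussian vector $u$ with covariance $\beta/\max(i,j,1)$, and weight the pair $(s,u)$ by $e^{\sum_iu_is_i}$. The marginal of $s$ is the Gibbs measure, and

$$\sqrt t\,u_t=\beta S_t/\sqrt t+\sqrt\beta\,G',\tag{24}$$

where $G'$ is standard normal and independent of $s$. We have $u_0=u_1$. The marginal density of $(u_1,\dots,u_t)$ is proportional to $\exp[-\mathcal Q/(2\beta)-\sum_iw_iU(u_i)]$, where

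$$\mathcal Q=tu_t^2+\sum_{i=1}^{t-1}c_i(u_i-u_{i+1})^2-\beta\sum_{i=1}^tw_iu_i^2.$$

Write $u_i=\phi_iv_i$ for $i\le n$ and $u_i=\eta_i\tilde v_i$ for $i\ge n$. Summation by parts, using Eq. (20), gives

$$\mathcal Q=\sum_{i<n}c_i\phi_i\phi_{i+1}(v_i-v_{i+1})^2+\sum_{n\le i<t}c_i\eta_i\eta_{i+1}(\tilde v_i-\tilde v_{i+1})^2+\frac{\phi_n}{\eta_n}\,\mathcal W\,v_n^2.\tag{25}$$

Here $\mathcal W=J_i[\eta]\phi_i-J_i[\phi]\eta_i$ is the Wronskian, which does not depend on $i$. Evaluating it at $i=t$ with Eq. (23), we get

$$\mathcal W=\dot Y(L)+Y(L)/2+o(1)\to-(\zeta+2+\bar b)/2.$$

The last term of Eq. (25) therefore produces the exponential factor in Eq. (22), with $\xi=v_n$.

Fix $v_n=\xi$. Under the Gaussian weight, $v$ and $\tilde v$ are independent random walks running away from $n$. The steps of $v$ have variances $O(1/[i(1+\ln i)^2])$, which are uniformly summable. The walk $\tilde v$ starts at $(2+o(1))\xi$, and its total variance tends to

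$$\frac14\int_0^\infty\frac{d\ell}{(1+\ell/2)^2}=\frac12.$$

Since $0\le U\le u^4/12$, the mean of $U(u_i)$ is $O((1+\ln i)^4/i^2)$ for $i\le n$ and $O(L^4/i^2)$ for $i>n$. The sites $i>n$ are thus negligible in $\sum w_iU(u_i)$, and the remaining series has uniformly small tails. It follows that $\mathbb E\,e^{-\sum w_iU}\to\Phi(\xi)>0$. Under the weighted law, $\tilde v_t=\sqrt t\,u_t$ converges to a normal variable with mean $2\xi$ and variance $1/2$.

To integrate over $\xi$ we need a uniform bound. Given $K>0$, choose $i_1$ so that the steps of $v$ beyond $i_1$ have total variance less than $1/(8K)$. By the Gaussian maximal inequality, $|v_i|\ge|\xi|/2$ for all $i_1\le i\le n$, except with probability at most $2e^{-K\xi^2}$. Since $\sum_i\bar\phi_i^2=\infty$, we can choose $i_2$ with $\sum_{i_1\le i\le i_2}\phi_i^2\ge16K$ for all large $t$. Using $U\ge u^2/4-1$ at these sites gives

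$$\mathbb E\,e^{-\sum w_iU}\le(2+e^{i_2})\,e^{-K\xi^2}.\tag{26}$$

By dominated convergence, $\sqrt t\,u_t$ tends in law to $2\xi+G/\sqrt2$, with $\xi$ distributed as in Eq. (22). Dividing out the characteristic function of the Gaussian term in Eq. (24) proves Theorem 2.

By Eq. (26), $\xi$ has tails lighter than any Gaussian. By Cramér's theorem, $8\xi+2G$ is not Gaussian either. On the other hand, Jensen's inequality and $U\le\min(u^2/2,u^4/12)$ give $\Phi(\xi)\ge\exp(-C\xi^2\ln^4|\xi|)$ for large $|\xi|$. So $\Phi$ is also far from the quartic Curie–Weiss weight $e^{-c\xi^4}$.

As $\zeta\to-\infty$, the limit law tends to a normal law of variance 4. As $\zeta\to+\infty$, its mass escapes to infinity. The finite network therefore orders within this window.

*Discussion and conclusions.*—We add four comments.

(i) Reference [6] locates the transition by linearizing Eq. (5) at small $u$. This proves only $\beta_c\le q/4$, because the nonlinear part of $f$ can produce order earlier. For large $q$ there is an elementary check. The fully aligned configuration gives $p\ge\beta(1-1/q)-\ln q$, which is already positive at $\beta=q/4$ when $q\ge11$.

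(ii) Equation (5) has the form of the phase-plane equation for a traveling front. Classes I, II and III correspond to pulled, borderline and pushed fronts, and the youngest vertex acts as a cutoff. The three laws (3) have counterparts in the velocity shift caused by a cutoff, derived for pulled fronts by Brunet and Derrida [11], for pushed fronts by Kessler, Ner and Sander [12], and at the border, in a solvable model, by Derrida [13]. Renormalization studies of hierarchical small-world networks have also found both essential and nonuniversal power-law singularities [14–16]. What we add is the rigorous classification for the Hamiltonian of Ref. [4] and the placement of the standard spin models within it.

(iii) Limit distributions for the Ising Hamiltonian were studied by Costin and Costin [17]. We know of no earlier treatment of the window in Theorem 2. For percolation on growing graphs, Jorritsma, Maillard and Mörters [18] found the shift $\pi^2/L^2$ and anticipated a secondary window there, whose width they left open. Theorem 2 gives that window for the Ising model.

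(iv) Theorem 1 extends to quenched networks by a standard mean-field argument (compare Ref. [19]). Let each new vertex send $N$ links of strength $1/N$ to independent, uniformly chosen predecessors. For a fixed configuration of $\pm1$ spins, Hoeffding's inequality shows that the interaction sum deviates from its mean by more than $2t/\sqrt N$ with probability at most $2e^{-2t}$. This survives a union bound over the $2^{t+1}$ configurations. By multilinearity, the estimate extends to bounded vector spins up to a constant factor.

Hence $p(\beta,h)$ and, by convexity, $M(\beta,h)$ are almost surely unchanged whenever $N\to\infty$ with $t$, however slowly. The corresponding argument in Ref. [4] took $N$ to be at least of order $t$. We do not treat fixed $N$. For preferential attachment with fixed out-degree, the Ising critical temperature is known [20].

To conclude, the growing network makes the transition continuous for every bounded spin with an easy axis, but it does not always make it a BKT transition. The single-spin law selects one of the three singularities in Eq. (3). For the Potts model, the change from infinite to finite order takes place between $q=3$ and $q=4$.

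---

[1] D. S. Callaway, J. E. Hopcroft, J. M. Kleinberg, M. E. J. Newman and S. H. Strogatz, Phys. Rev. E **64**, 041902 (2001).

[2] S. N. Dorogovtsev, J. F. F. Mendes and A. N. Samukhin, Phys. Rev. E **64**, 066110 (2001).

[3] B. Bollobás, S. Janson and O. Riordan, Random Struct. Algorithms **26**, 1 (2005).

[4] M. Bauer, S. Coulomb and S. N. Dorogovtsev, Phys. Rev. Lett. **94**, 200602 (2005).

[5] O. Costin, R. D. Costin and C. P. Grünfeld, J. Stat. Phys. **59**, 1531 (1990).

[6] E. Khajeh, S. N. Dorogovtsev and J. F. F. Mendes, Phys. Rev. E **75**, 041112 (2007); arXiv:cond-mat/0701156.

[7] W. van Saarloos, Phys. Rep. **386**, 29 (2003).

[8] K. P. Hadeler and F. Rothe, J. Math. Biol. **2**, 251 (1975).

[9] R. D. Benguria and M. C. Depassier, Phys. Rev. Lett. **77**, 1171 (1996).

[10] R. S. Ellis and C. M. Newman, Z. Wahrsch. Verw. Gebiete **44**, 117 (1978).

[11] É. Brunet and B. Derrida, Phys. Rev. E **56**, 2597 (1997).

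[12] D. A. Kessler, Z. Ner and L. M. Sander, Phys. Rev. E **58**, 107 (1998).

[13] B. Derrida, arXiv:2211.07537.

[14] T. Nogawa, T. Hasegawa and K. Nemoto, arXiv:1206.5062 and arXiv:1206.5064.

[15] S. Boettcher and C. T. Brunson, arXiv:1209.3447.

[16] V. Singh, C. T. Brunson and S. Boettcher, arXiv:1408.0669.

[17] O. Costin and R. D. Costin, J. Stat. Phys. **64**, 193 (1991).

[18] J. Jorritsma, P. Maillard and P. Mörters, arXiv:2512.18937.

[19] A. Basak and S. Mukherjee, Probab. Theory Relat. Fields **168**, 557 (2017).

[20] R. van der Hofstad and R. Ray, arXiv:2504.04007.
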